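\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp large deviations of homological growth rates]{Sharp large deviations of homological growth rates for arbitrary fundamental domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the large deviation principle for homological growth rates of geodesics on a hyperbolic surface of finite area, with respect to an arbitrary convex fundamental domain. Wherever the rate function is strictly convex, we obtain exact asymptotics of Bahadur--Rao type, with or without cusps. This covers the whole range of growth rates if the domain has even corners, or if its vertices avoid a set of Hausdorff dimension at most one. We also establish an Erd\H{o}s--R\'enyi law for surfaces with cusps, which answers a question of Jaerisch and Takahasi.
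\end{abstract}

\section{Introduction}

Throughout, $G$ is a finitely generated Fuchsian group of the first kind acting on the Poincar\'e disc $(\mathbb D,d)$, and $\|g\|=d(0,g0)$. Fix a convex, locally finite fundamental domain $R$ with $0$ in its interior, and call its $G$-translates \emph{tiles}. Let $\mathscr R$ be the set of oriented geodesics which meet the interior of $R$. A geodesic $\gamma\in\mathscr R$, pushed slightly to the right if it hits a vertex, runs through tiles $R,g_0R,g_0g_1R,\ldots$. The side-pairings $g_0,g_1,\ldots$ form its \emph{cutting sequence}, which is infinite when the forward endpoint $\gamma^+$ lies in the conical limit set $\Lambda_c$. The \emph{homological growth rate} of $\gamma$ is $t_n(\gamma)/n$, where $t_n(\gamma)=\|g_0\cdots g_{n-1}\|$. We study the Lebesgue measure $|\cdot|$ of the sets
\[\mathscr H_n(A)=\{\xi\in\Lambda_c\colon t_n(\gamma)/n\in A\text{ for some }\gamma\in\mathscr R\text{ with }\gamma^+=\xi\}.\]

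A vertex is \emph{even} if the boundaries of the tiles near it form a union of geodesics through it, and $R$ has \emph{even corners} if all vertices in $\mathbb D$ are even. Jaerisch and Takahasi \cite[Theorem~A]{JT23} found the exponential decay rate of $|\mathscr H_n(A)|$ for admissible domains, a subclass of those with even corners. Their proof rests on the Bowen--Series map \cite{BS79,Ser86}. Without even corners, cutting sequences need not be shortest or Markov (see \cite{KU07}), and two geodesics with the same endpoint may cross sides at different rates. Our first result removes the hypothesis on $R$.

Let $\Gamma_n$ be the set of all products $g_0\cdots g_{n-1}$ arising from cutting sequences. Put $Z_n(\beta)=\sum_{h\in\Gamma_n}e^{-\beta\|h\|}$ and
\[\alpha_-=\lim_{n\to\infty}\min_{h\in\Gamma_n}\frac{\|h\|}{n},\qquad \alpha_+=\lim_{n\to\infty}\max_{h\in\Gamma_n}\frac{\|h\|}{n},\]
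\[P(\beta)=\lim_{n\to\infty}\frac1n\log Z_n(\beta),\qquad I(\alpha)=\sup_{\beta\in\mathbb R}\{(1-\beta)\alpha-P(\beta)\}.\]

\begin{theorema}
Let $G$ be a finitely generated Fuchsian group of the first kind, and let $R$ be any convex, locally finite fundamental domain for $G$.
\begin{itemize}
\item[(a)] For any non-degenerate interval $A$ which meets $(\alpha_-,\alpha_+)$,
\[\lim_{n\to\infty}\frac1n\log|\mathscr H_n(A)|=-\inf_{\alpha\in A}I(\alpha).\]
\item[(b)] The function $I$ is convex, finite and continuous on $[\alpha_-,\alpha_+]$, infinite elsewhere, and vanishes only at $\alpha_G=-P'(1)$. There exist $\alpha_-\le\alpha_*\le\alpha_G<\alpha^*\le\alpha_+$ such that $I$ is analytic with $I''>0$ on $(\alpha_*,\alpha^*)$, and affine on $[\alpha_-,\alpha_*]$ and on $[\alpha^*,\alpha_+]$. If $G$ has no parabolic element, then $\alpha_*<\alpha_G$. Otherwise $\alpha_-=\alpha_*=\alpha_G=0$ and $\lim_{\alpha\searrow0}I'(\alpha)=0$.
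\end{itemize}
\end{theorema}

For admissible $R$, uniqueness of the rate function identifies $I(\alpha)$ with the function $\alpha(1-b(\alpha))$ of \cite{JT23}, where $b$ is the dimension spectrum of \cite{JT22}.

We turn to finer estimates. For admissible domains of cocompact groups, the order of magnitude $n^{-1/2}e^{-I(\alpha)n}$ of the tails is deduced in \cite{JT23} from \cite{CC05,Kes99}, for $\alpha$ close to $\alpha_G$. For other $\alpha$, \cite[Theorem~B]{JT23} gives upper bounds of order $e^{-I(\alpha)n}$, and of order $n^2e^{-I(\alpha)n}$ in the presence of cusps for geodesics through a compact set. Related results include sharp large deviations for H\"older observables of Anosov flows \cite{Wad96}, and local limit theorems comparing word length with distance for convex cocompact groups \cite{Can21,CP22}. We obtain asymptotics of the form found by Bahadur and Rao \cite{BR60} for independent variables.

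\begin{theoremb}
Let $G$ and $R$ be as in Theorem~A and let $\alpha\in(\alpha_*,\alpha^*)$. For any non-degenerate interval $J$ with $\int_Je^{-I'(\alpha)y}dy<\infty$, there is $c(\alpha,J)\in(0,\infty)$ such that
\[|\mathscr H_n(\alpha+n^{-1}J)|\sim\frac{c(\alpha,J)}{\sqrt n}\,e^{-I(\alpha)n}\qquad(n\to\infty).\]
In particular, this holds for $\mathscr H_n([\alpha,\infty))$ if $\alpha>\alpha_G$, and for $\mathscr H_n((-\infty,\alpha])$ if $\alpha<\alpha_G$.
\end{theoremb}

Here $\alpha$ is fixed; unlike \cite[Theorem~B]{JT23}, we do not track the dependence of the constant on $\alpha$. The next result shows that the affine pieces in Theorem~A are absent for all admissible domains, and for typical domains.

\begin{theoremc}
There is a set $E\subset\mathbb D$ of Hausdorff dimension at most one, depending only on $G$, with the following property. If every vertex of $R$ in $\mathbb D$ is even or lies outside $E$, then $\alpha^*=\alpha_+$, $\alpha_*=\alpha_-$ and $\lim_{\alpha\nearrow\alpha_+}I'(\alpha)=+\infty$. If moreover $G$ has no parabolic element, then $\lim_{\alpha\searrow\alpha_-}I'(\alpha)=-\infty$.

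For torsion-free $G$, the hypothesis holds for the Dirichlet domain centred at any point outside a set of Hausdorff dimension at most one.
\end{theoremc}

We do not know whether an affine piece can actually occur for one of the remaining domains.

An Erd\H{o}s--R\'enyi law for admissible domains of cocompact groups is derived in \cite{JT23} from \cite{DN13}, and an analogue for groups with parabolic elements is asked for there. The following holds for all domains, and covers every $\alpha\in(0,\alpha_+)$ if there are cusps.

\begin{cor}[An Erd\H{o}s--R\'enyi law]\label{ER}
Let $G$ and $R$ be as in Theorem~A, let $\alpha\in(\alpha_G,\alpha_+)$, and put $k_n=\lfloor\log n/I(\alpha)\rfloor$. For almost every $\xi\in\mathbb S^1$ and every $\gamma\in\mathscr R$ with $\gamma^+=\xi$,
\[\lim_{n\to\infty}\max_{0\le m\le n-k_n}\frac{t_{m+k_n}(\gamma)-t_m(\gamma)}{\log n}=\frac{\alpha}{I(\alpha)}.\]
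\end{cor}

In place of a Markov map we use a free monoid $S\subset G$ on which the number of crossed sides is additive. Its construction borrows from nice sets in one-dimensional dynamics \cite{Dob11} and from the irreducible decompositions of Ornstein--Zernike theory \cite{CIV03}. The main estimate is that the generators of $S$ have exponential tails whenever the pressure exceeds its zero-entropy lower bound. Gap conditions of this kind are familiar for interval maps \cite{DKU90} and billiards \cite{Car22}. The estimate combines an argument in the spirit of Kesten's pattern theorem \cite{Kes63} with the fact that a geodesic passing very close to a vertex is, for a long time, determined on one side of the vertex by its course on the other.

Section~2 contains geometric preliminaries. We construct $S$ in Section~3 and prove the tail estimate in Section~4. Theorem~B is proved in Section~5, and the remaining results in Section~6.

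\section{Preliminaries}
In Sections~\ref{s-types} and \ref{s-cross} we record how length and crossing number behave when a segment is subdivided or perturbed. In Section~\ref{s-pressure} we discuss the pressure. The letters $C,c$ denote positive constants which may change from line to line.

\subsection{Segments and their types}\label{s-types}
The domain $R$ has finitely many sides, and its ideal vertices are parabolic fixed points \cite{Bea83}. Put $N=G\partial R$. By a vertex we mean a vertex of a tile in $\mathbb D$, and $V$ denotes the set of vertices which are not even. Fix an invariant family of disjoint open horodiscs, one at each parabolic fixed point. We take them at distance at least $2$ from $G0$ and from all vertices, and so small that their closures meet only sides ending at their centres. Points outside the horodiscs are called \emph{thick}. Thick points of $gR$ lie within $C$ of $g0$.

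A geodesic, or a segment of it, is \emph{generic} if the geodesic contains no vertex and no side. A generic segment which runs from $gR$ to $ghR$ and crosses $n$ sides has \emph{type} $(h,n)$; a point of $N$ is attributed to the tile being entered. Thus $(h,n)$ is a type if and only if $h\in\Gamma_n$, and then $\|h\|\le Cn$. The \emph{core} of a segment is the smallest subsegment containing its thick points.

Let $\mathscr O_n(h)$ be the set of forward endpoints of generic $\gamma\in\mathscr R$ with $g_0\cdots g_{n-1}=h$. Only countably many geodesics join two finite or ideal vertices. Hence, up to a countable set, $\mathscr H_n(A)$ is the union of the $\mathscr O_n(h)$ with $\|h\|\in nA$.

\begin{lemma}\label{types}
Consider generic segments of type $(h,n)$ starting in $R$.
\begin{itemize}
\item[(a)] If the segment lies in a closed horodisc, then $\|h\|\le C\log(n+2)$. Given $n$, there are at most $C(n+1)$ such $h$.
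\item[(b)] If its core has length $T$, then $T-C\le\|h\|\le T+C\log(n+2)$.
\item[(c)] Extend to geodesics all such segments with non-empty core and at most $k$ crossings outside the core. The Liouville measure of these geodesics, and the Lebesgue measure of their forward endpoints, are at most $C(k+2)^Ce^{-\|h\|}$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a) we have $h=g_1g_2^jg_3$, with $g_1,g_2,g_3$ in a finite set, $g_2$ parabolic and $|j|\le n+1$. This proves (a), and the upper bound in (b) follows by splitting at the ends of the core.

If the segment starts in a horodisc $H$, then $d(0,H)\le C$. In the upper half-plane one checks that the orthogonal projection of $H$ to the geodesic ends at most one unit after the geodesic leaves $H$. The same applies at the other end. Projection does not increase distances, so $\|h\|\ge T-C$.

By (a), the geodesics in (c) meet $B(0,r)$ and then $B(h0,r)$, with $r=C\log(k+2)$. So their forward endpoints lie in an arc of length at most $Ce^{2r-\|h\|}$, and their two endpoints are at least $ce^{-r}$ apart.
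\end{proof}

In particular $|\mathscr O_n(h)|\le C(n+2)^Ce^{-\|h\|}$, this being trivial when the core is empty. If a segment of type $(h,n)$ is divided into pieces of types $(h_i,n_i)$, the cores of the pieces do not overlap and lie in the core of the segment. Therefore
\begin{equation}\label{add}
0\le\sum_i\|h_i\|-\|h\|\le C\sum_i\log(n_i+2).
\end{equation}
If all division points are within $r$ of $G0$, the error is at most $C_r$ for each of them.

\subsection{Crossing numbers}\label{s-cross}
Geodesics are parametrized by arc length. Given $\gamma$ and $v\in\mathbb D$, let $\gamma(\tau_v)$ be the projection of $v$ to $\gamma$, and put $d_v=d(v,\gamma)$. For $g\in G$ we write $\tau_g=\tau_{g0}$. The hyperbolic sine of the signed distance from $\gamma(t)$ to another geodesic $\gamma'$ is a linear combination of $e^t$ and $e^{-t}$. Hence, if $\gamma(a)$ and $\gamma(b)$ are within $\eta$ of $\gamma'$, then
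\begin{equation}\label{convex}
d(\gamma(t),\gamma')\le2\sinh(\eta)\,e^{-\min\{t-a,\,b-t\}}\qquad(a\le t\le b).
\end{equation}

\begin{lemma}\label{cross}
In a continuous family of segments which avoid $V$ and have endpoints off $N$, all generic members cross the same number of sides. Suppose that the corresponding endpoints of two generic segments are within $r$ of each other and of $G0$. Then their crossing numbers differ by at most $C_r+C\#(V\cap Q)$, where $Q$ is the convex hull of their union.
\end{lemma}
\begin{proof}
Moving a segment across an even vertex does not change its crossing number. Moving it across a point of $V$ changes it by at most $C$. For the second assertion, move one endpoint at a time along a geodesic.
\end{proof}

\subsection{The pressure function}\label{s-pressure}
By \eqref{add}, the usual subadditivity argument shows that $\alpha_\pm$ and $P$ exist. The function $P$ is convex, and
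\[M\le P\le M+C,\quad\text{where }M(\beta)=\max\{-\alpha_-\beta,-\alpha_+\beta\}.\]
The sets $\mathscr O_n(h)$ cover almost all of $\mathbb S^1$, and $\#\{g\colon\|g\|\le r\}\le Ce^r$. Hence $P(1)=0$.

\begin{lemma}\label{pressure}
The set $\{P>M\}$ is an open interval $(\beta_-,\beta_+)$ containing $[0,1)$. If $G$ has no parabolic element, then $\alpha_->0$ and $\beta_+>1$. Otherwise $\alpha_-=0$, $\beta_+=1$ and $P'(1)=0$.
\end{lemma}
\begin{proof}
On each half-line issuing from $0$, the function $P-M$ is convex and bounded, so it does not increase with $|\beta|$. If $R$ is compact, then $\alpha_->0$ by local finiteness, and $P(1)=0>M(1)$.

Suppose $G$ has a parabolic element. Then $\alpha_-=0$ by Lemma~\ref{types}(a), so $P=0$ on $[1,\infty)$. A torsion-free subgroup $G_0$ of finite index has an ideal fundamental polygon $R_0$, which is admissible. Let $|g|$ be the associated word length, and let $P_0(\beta)$ be the infimum of those $z$ for which $\sum_{g\in G_0}e^{-\beta\|g\|-z|g|}<\infty$. By \cite[Main Theorem]{JT22}, $P_0$ is $C^1$, positive on $(-\infty,1)$ and zero on $[1,\infty)$.

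Each $h\in\Gamma_n$ is the product of some $g\in G_0$ with $|g|\le C(n+1)$ and one of finitely many coset representatives. Conversely, the segment $[0,g0]$ meets at most $|g|+C$ copies of $R_0$, each of which meets boundedly many tiles. So $g\in\Gamma_n$ for some $n\le C(|g|+1)$. It follows that $cP_0\le P\le CP_0$ on $(-\infty,1]$, which gives the remaining assertions.
\end{proof}

\section{A renewal structure for cutting sequences}
We construct a pair of arcs with a Markov property in Section~\ref{s-arcs}, and the monoid $S$ in Section~\ref{s-cuts}. In Section~\ref{s-markers} we give a metric criterion for membership in $S$, and in Section~\ref{s-aper} we prove that $S$ is aperiodic.

\subsection{A Markov pair of arcs}\label{s-arcs}
Let $Y$ be the set of $\xi\in\mathbb S^1$ such that the diameter ending at $\xi$, with $\gamma(0)=0$, satisfies $d_v\ge2c_0e^{-|\tau_v|/2}$ for all $v\in V$. The complement of $Y$ has measure at most $Cc_0\sum_ve^{-3d(0,v)/2}$, so we can fix $c_0>0$ with $|Y|>0$. Choose a density point $\zeta^+$ of $Y=-Y$ such that neither $\zeta^+$ nor $\zeta^-=-\zeta^+$ is fixed by a non-trivial element of $G$. Let $U_r^\pm$ be the open arc of radius $r$ about $\zeta^\pm$. We identify geodesics with their pairs of endpoints, and use the formula
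\begin{equation}\label{deriv}
|g'(x)|=e^{-\|g\|}\frac{(1+|g0|)^2}{|x-g^{-1}0|^2}\qquad(x\in\mathbb S^1).
\end{equation}

\begin{lemma}\label{markov}
For all small $\varepsilon>0$ there are open arcs $U^\pm_\varepsilon\subset\Delta^\pm\subset U^\pm_{2\varepsilon}$ such that $\mathscr B=\Delta^-\times\Delta^+$ has the following property. If $g\ne1$ and some $\gamma\in\mathscr B\cap g\mathscr B$ has $\tau_g\ge\tau_1$, then $g^{\pm1}\overline{\Delta^\pm}\subset\Delta^\pm$. Moreover, on $\Delta^\pm$ the derivative $|(g^{\pm1})'|$ is comparable to $e^{-\|g\|}$ and at most $1/400$.
\end{lemma}
\begin{proof}
Let $G^+=\{g\colon|g^{-1}0-\zeta^+|\ge1/2\}$ and $U_g=gU^+_{3\varepsilon}$. For $g\in G^+$ we have $|g'|\asymp e^{-\|g\|}$ on $U^+_{1/4}$, and $|g0-g\zeta^+|\le Ce^{-\|g\|}$. Fix a large $K$. We claim that for small $\varepsilon$ and distinct $g,\tilde g\in G^+$,
\[|U_{\tilde g}|\le|U_g|\ \text{ and }\ \operatorname{dist}(U_g,U_{\tilde g})\le2|U_g|\quad\Longrightarrow\quad|U_{\tilde g}|<|U_g|/K.\]
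Otherwise $d(g0,\tilde g0)\le C_K$, and $g^{-1}\tilde g$ moves $\zeta^+$ by at most $C\varepsilon$. For small $\varepsilon$ this contradicts the choice of $\zeta^+$.

By induction on the number of arcs, a connected finite union of arcs $U_g$ is at most twice as long as its longest member $U$. Indeed, each component of the union of the other members meets $U$. By induction and the claim, it has length at most $2|U|/K$.

All the arcs have length at most $C\varepsilon$. Since $1\in G^+$, the claim shows that the arcs $U_g$ with $g\ne1$ which meet $U^+_{3\varepsilon}$ have length less than $6\varepsilon/K$. So they cannot cover either component of $\overline{U^+_{2\varepsilon}}\setminus U^+_\varepsilon$. Take an uncovered point in each component as the endpoints of $\Delta^+$. Then every $g\in G^+\setminus\{1\}$ for which $g\Delta^+$ meets $\Delta^+$ has the required properties on $\Delta^+$. Construct $G^-$ and $\Delta^-$ in the same way.

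For $g$ as in the statement, $g^{\pm1}0$ lies within $C\varepsilon$ of the radius ending at $\zeta^\pm$. Hence $g\in G^+$ and $g^{-1}\in G^-$.
\end{proof}

We fix $\varepsilon$ small compared with $c_0$ and with $d(0,\partial R)$. Let $S_0$ be the monoid consisting of $1$ and all $g$ with $g^{\pm1}\overline{\Delta^\pm}\subset\Delta^\pm$. Write $g\prec g'$ if $g^{-1}g'\in S_0\setminus\{1\}$. By Lemma~\ref{markov}, for each $\gamma$ the set $\{g\colon\gamma\in g\mathscr B\}$ is a chain, ordered by $\tau_g$. If $g\prec g''\prec g'$, then
\[g\mathscr B\cap g'\mathscr B=g\Delta^-\times g'\Delta^+\subset g''\mathscr B.\]
So order intervals are finite chains, and $S_0$ is a free monoid. We regard its elements as words in its generators.

For $g\prec g'$, the \emph{tube} $\mathscr T(g,g')$ is the union of the segments $\gamma[\tau_g,\tau_{g'}]$ over all $\gamma\in g\mathscr B\cap g'\mathscr B$. These segments end within $C\varepsilon$ of $g0$ and $g'0$. By \eqref{convex}, for each such $\gamma$ and each $v\in V\cap\mathscr T(g,g')$ we have $\tau_g<\tau_v<\tau_{g'}$ and
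\begin{equation}\label{tube}
d_v\le C\varepsilon e^{-\min\{\tau_v-\tau_g,\,\tau_{g'}-\tau_v\}},
\end{equation}
with $C$ independent of $\varepsilon$.

\subsection{Cuts}\label{s-cuts}
Consider a word of length $k\ge0$, with prefixes $1=w_0\prec\cdots\prec w_k$. For each $j\in\{1,\ldots,k\}$ and each $v\in V\cap\mathscr T(w_{j-1},w_j)$, run the following procedure, starting from $(l,r)=(j-1,j)$.
\begin{quote}
If $l=-1$, or $r=k+1$, or $v\notin\mathscr T(w_l,w_r)$, stop. Otherwise decrease $l$ by one if $d(v,w_l0)\le d(v,w_r0)$, increase $r$ by one if not, and repeat.
\end{quote}
The final open interval $(l,r)$ is called a \emph{window} of $v$. An index in $\{0,\ldots,k\}$, or the corresponding prefix, is a \emph{cut} if it lies in no window.

The procedure reads only the letters between $l$ and $r$. Therefore the junction in a concatenation $ww'$ is a cut if and only if the last index of $w$ is a cut of $w$ and the first index of $w'$ is a cut of $w'$. In that case the windows of $ww'$ are those of $w$ and those of $w'$. Let $S$ be the set of words whose first and last indices are cuts. It follows that $S$ is a free monoid, generated by the set $\mathcal A$ of its non-empty elements with no other cuts.

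If $s\in S\setminus\{1\}$, then $\mathscr T(1,s)\cap V=\emptyset$. Indeed, a point of $V$ on a segment of this tube would lie in all the tubes examined by one of its procedures, which would then run off an end of the word. By Lemma~\ref{cross}, all generic segments $\gamma[\tau_1,\tau_s]$ with $\gamma\in\mathscr B\cap s\mathscr B$ cross the same number $n(s)\ge1$ of sides. With $n(1)=0$, we have for $s,s'\in S$
\begin{equation}\label{monoid}
n(ss')=n(s)+n(s'),\qquad0\le\|s\|+\|s'\|-\|ss'\|\le1.
\end{equation}

Let $H^\pm$ be the open half-plane with ideal boundary $\Delta^\pm$. A \emph{return} of $h\in G$ is an element $g$ with $R\subset gH^-$ and $hR\subset gH^+$. Every geodesic passing from $R$ to $hR$ then lies in $g\mathscr B$. So the returns of $h$, if there are any, form an order interval, and $h=p_0wq_0$. Here $w\in S_0$, the element $p_0$ is minimal in $\{g\colon R\subset gH^-\}$, and $q_0^{-1}$ is maximal in $\{g\colon R\subset gH^+\}$. Conversely, the returns of any such product are the $p_0$-translates of the prefixes of $w$.

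The \emph{cuts of $h$} are the $p_0$-translates of the cuts of $w$. Splitting at the first and last cuts, we obtain sets $\mathcal P,\mathcal Q\subset G$ such that
\begin{equation}\label{factor}
(p,s,q)\mapsto psq\ \text{ is a bijection from }\mathcal P\times S\times\mathcal Q\text{ onto }\{h\colon h\text{ has a cut}\}.
\end{equation}
The cuts of $psq$ are the $p$-translates of those of $s$.

\subsection{Markers}\label{s-markers}
For $\lambda\ge1$ put $\mathscr B_\lambda=U^-_{\varepsilon/2\lambda}\times U^+_{\varepsilon/2\lambda}$. We call $g$ a \emph{$\lambda$-marker} of $\gamma$ on a set $\Theta\subset\mathbb R$ if $\gamma\in g\mathscr B_\lambda$ and
\begin{equation}\label{marker}
d_v>\lambda\sqrt\varepsilon\,e^{-|\tau_v-\tau_g|}
\end{equation}
for all $v\in V$ with $\tau_v\in\Theta$. Suppose $\gamma[0,T]$ is the core of a generic segment. For $t\in[0,T]$ put
\[\Theta_t=\{u\colon|u-t|\le\min\{u,T-u\}+1\}.\]
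The segment is \emph{marked} if $\gamma$ has a $1$-marker $g$ on $\Theta_{\tau_g}$ with $L_1\le\tau_g\le T-L_1$. Here $L_1$ is a large constant fixed in the next proof. Segments with empty core are unmarked.

\begin{lemma}\label{cutlemma}
\begin{itemize}
\item[(a)] If $g\prec g'$ are $1$-markers of $\gamma$ on $[\tau_g,\tau_{g'}]$, then $g^{-1}g'\in S$.
\item[(b)] Divide a generic segment from $R$ to $hR$ at the times $\tau_g$, where $g$ runs over the cuts of $h$. Then no piece is marked.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose an element of a chain lies in a window of $v$. At the step where the procedure passes this element, we have $v\in\mathscr T(w_l,w_r)$, and the element is the nearer of $w_l,w_r$ to $v$. By \eqref{tube}, it violates \eqref{marker} with $\lambda=1$ for this $v$. This proves (a).

Suppose a piece in (b) is marked by $g$. Lemma~\ref{types}(b) gives $\|g\|\ge L_1-C$ and $\|g^{-1}h\|\ge L_1-C$. By local finiteness and convexity, if $L_1$ is large then $g^{-1}R$ and $g^{-1}hR$ are close to $\mathbb S^1$ and have Euclidean diameter much less than $\varepsilon$. They meet $g^{-1}\gamma\in\mathscr B_1$ before and after $\tau_g$ respectively, so $g$ is a return of $h$.

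As $g$ is not a cut, it lies in a window of some $v$. Windows contain no cuts, so the two elements at the step considered above project into the piece. Their projections are thick, so they lie in its core. Hence $\tau_v\in\Theta_{\tau_g}$, a contradiction.
\end{proof}

\begin{lemma}\label{typical}
There is an invariant set $\Xi\subset\mathbb S^1$ of full measure, and for each $\xi\in\Xi$ a sequence $g_k^+(\xi)\in G$ with $g^+_k(\xi)0\to\xi$, such that the following holds. If $\gamma^+=\xi$ and $a\in\mathbb R$, then for all large $k$ the element $g=g^+_k(\xi)$ satisfies $\gamma\in g\mathscr B_8$, and it satisfies \eqref{marker} with $\lambda=8$ for all $v\in V\setminus\gamma$ with $\tau_v\ge a$. If also $\gamma^-\in\Xi$, one may take $a=-\infty$. There are sequences $g_k^-(\xi)$ with the symmetric property for $\gamma^-=\xi$.
\end{lemma}
\begin{proof}
A geodesic in $\mathscr B_{16}$ with both endpoints in $Y$ stays within $C\varepsilon e^{-|t|}$ of the two radii ending at these points. So $1$ is a $16$-marker of it on $\mathbb R$, and such geodesics have positive Liouville measure. By ergodicity of the geodesic flow, almost every geodesic has $16$-markers $g_k$ on $\mathbb R$ with $\tau_{g_k}\to\infty$. By the Borel--Cantelli lemma it also satisfies $d_v\ge e^{-|\tau_v|/2}$ for large $|\tau_v|$.

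Any $\gamma$ with the same forward endpoint approaches it at rate $e^{-t}$. So the two values of $d_v$ have ratio tending to $1$ as $\tau_v\to\infty$, and \eqref{marker} holds for $\gamma$ with $\lambda=8$ whenever $\tau_v\ge a'$, for some $a'$. The vertices $v\in V\setminus\gamma$ with $a\le\tau_v\le a'$ satisfy $d_v\ge ce^{-|\tau_v|}$, also for $a=-\infty$ if $\gamma^-\in\Xi$. For these, \eqref{marker} holds once $\tau_{g_k}$ is large.
\end{proof}

Let $0<\delta<1$. A generic segment $\gamma[0,T]$ is a \emph{$\delta$-block} if its ends are within $1/\delta$ of $G0$, and
\[d_v\ge\delta e^{-\min\{\tau_v,T-\tau_v\}}\quad\text{for all }v\in V\text{ with }\tau_v\in[0,T].\]

\begin{lemma}\label{cap}
For each $\delta$ there is $B$ such that every $\delta$-block $\gamma[0,T]$ with $T\ge B$ admits elements $g\prec g'$ with the following properties.
\begin{itemize}
\item[(i)] They are $8$-markers of some geodesic on $[\tau_g,\tau_{g'}]$.
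\item[(ii)] $d(g0,\gamma(0))\le B$ and $d(g'0,\gamma(T))\le B$.
\item[(iii)] Every segment of the tube $\mathscr T(g,g')$ passes within $\delta/100$ of $\gamma(0)$ and of $\gamma(T)$.
\end{itemize}
The \emph{completion} $s=g^{-1}g'$ lies in $S$. If the block has type $(h,n)$, then $n(s)-n$ and $\|s\|-\|h\|$ are bounded in terms of $\delta$, and so is the number of types with a given completion.
\end{lemma}
\begin{proof}
Let $X$ be a unit vector based within $1/\delta$ of $0$. Choose $\xi\in\Xi$ such that the geodesic from the backward endpoint of $X$ to $\xi$ avoids $V$ and passes within $\delta/1000$ of the base point of $X$, say at time $0$. Lemma~\ref{typical} gives an $8$-marker $g'$ on $[-2,\tau_{g'}]$ with $\tau_{g'}\ge B_0$, where $B_0$ is large in terms of $\delta$. These conditions persist under small changes of $X$ and of the backward endpoint. By compactness, finitely many pairs $(\xi,g')$ serve for all $X$, with a uniform tolerance for the backward endpoint.

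Apply this to a translate of $\dot\gamma(T)$, and symmetrically to $\dot\gamma(0)$. We obtain $(\xi^+,g')$ and $(\xi^-,g)$ satisfying (ii). Let $\gamma'$ be the geodesic from $\xi^-$ to $\xi^+$. Seen from $\gamma(T)$, the point $\xi^-$ is within $O(e^{-T})$ of $\gamma^-$, and symmetrically at the other end. So for large $T$, the geodesic $\gamma'$ passes within $\delta/500$ of both ends of the block, and $g,g'$ are $8$-markers of $\gamma'$ on the respective end portions. Along the block, \eqref{convex} shows that $d(v,\gamma')\ge\frac{\delta}{2}e^{-\min\{\tau_v,T-\tau_v\}}$. As $B_0$ and $T$ are large, (i) follows, and \eqref{convex} gives (iii). The remaining assertions follow from (ii) and Lemmas~\ref{cutlemma}(a) and \ref{cross}.
\end{proof}

\subsection{Aperiodicity}\label{s-aper}
Each $s\in S\setminus\{1\}$ is hyperbolic; let $\ell(s)$ be its translation length. Let $K^\pm\subset\Delta^\pm$ be the closure of the set of attracting, respectively repelling, fixed points of these elements. By Lemmas~\ref{cutlemma}(a) and \ref{typical}, $g_k^\pm(\xi)^{-1}\xi\in K^\pm$ for $\xi\in\Xi$ and large $k$. So $K^\pm$ is uncountable, and $\#\mathcal A\ge2$.

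\begin{lemma}\label{aper}
If $t,\theta\in\mathbb R$ and $t\ell(s)+\theta n(s)\in2\pi\mathbb Z$ for all $s\in S\setminus\{1\}$, then $t=0$ and $\theta\in2\pi\mathbb Z$. In particular, $\ell$ is not a multiple of $n$.
\end{lemma}
\begin{proof}
Distinct $a,b\in\mathcal A$ do not commute, so by discreteness they have no common fixed point. Diagonalizing $a$, with eigenvalue $\mu>1$, we get $\operatorname{tr}(a^kb)=x\mu^k+y\mu^{-k}$ with $xy\ne1$. Also $x\ne0$, as $\ell(a^kb)\to\infty$. Thus
\[e^{\ell(a^kb)/2}=|x|\mu^k\big(1+(xy-1)x^{-2}\mu^{-2k}+O(\mu^{-4k})\big).\]
So $\ell(a^{k+1}b)-\ell(a^kb)-\ell(a)$ tends to $0$ and is non-zero for large $k$. Since $n$ is additive, $t=0$. It remains to show that $D=\gcd n(S)$ equals $1$.

Suppose first that $V=\emptyset$. Then $N$ is a locally finite union of geodesics, and $n(g^{-1}g')$ counts those separating $g0$ from $g'0$. Fix one of them, and choose four points of $\Xi$ very close to its ends, one on the left and one on the right of each end. Lemma~\ref{typical} gives elements $g_L,g_R$ near the first end and $g_L',g_R'$ near the second, such that the four products $g^{-1}g'$ lie in $S$. Only the chosen geodesic contributes to
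\[n(g_L^{-1}g_R')+n(g_R^{-1}g_L')-n(g_L^{-1}g_L')-n(g_R^{-1}g_R'),\]
and it contributes $2$. So $D$ divides $2$.

Now suppose $v\in V$. For an oriented geodesic $\gamma$ through $v$, let $\kappa$ be the number of sides at $v$ on its left minus the number on its right. As $\gamma$ rotates, $\kappa$ jumps by $0$ or $\pm2$, and after a half-turn it has changed sign. It is not identically zero, since $v$ is not even. So on an open set of directions $|\kappa|=1$ if $v$ has odd degree, and $|\kappa|=2$ otherwise.

Choose such a $\gamma$ with ends in $\Xi$, meeting no other vertex, and such that $\gamma^\pm$ is not a translate of an extreme point of $K^\pm$. Put $g_\pm=g_k^\pm(\gamma^\pm)$ for a large $k$, and $w=g_-^{-1}g_+\in S_0$. By \eqref{tube}, $\mathscr T(g_-,g_+)\cap V=\{v\}$. The crossing numbers $n_L,n_R$ of the segments of this tube passing on the two sides of $v$ differ by $|\kappa|$.

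There are $a,b\in S$ such that the $g_-$-image of the repelling fixed point of $a$, and the $g_+$-image of the attracting fixed point of $b$, both lie to the left of $\gamma$. The geodesic joining these points misses $v$. So in the word $a^jwb^j$, the finitely many windows issuing from $w$ are bounded independently of $j$. The other windows stay inside the copies of $a$ and $b$. Hence $a^jwb^j\in S$ for large $j$, and $D$ divides $n_L$. Likewise $D$ divides $n_R$, and so $D$ divides $\kappa$.

We are done unless every vertex has even degree, in which case $D$ divides $2$. Then the tiles can be coloured with two colours so that neighbours differ, and the parity of the crossing number is a homomorphism $G\to\mathbb Z/2\mathbb Z$. Let $e$ be a side-pairing. Choose $\xi',\xi\in\Xi$ such that the geodesics from $\xi'$ to $\xi$ and to $e\xi$ avoid $V$. For large $k$, both $g_k^-(\xi')^{-1}g_k^+(\xi)$ and $g_k^-(\xi')^{-1}eg_k^+(\xi)$ lie in $S$. They have opposite parities, so $D=1$.
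\end{proof}

\section{Exponential tails}
This section is devoted to Proposition~\ref{tails}. In Section~\ref{s-reg} we show that most segments keep away from $V$ much of the time. In Section~\ref{s-blocks} we estimate blocks without markers and complete the proof.

For $\beta\in\mathbb R$, give the type $(h,n)$ the \emph{weight}
\[W(h,n)=e^{-\beta\|h\|-nP(\beta)},\]
and write $W(s)=W(s,n(s))$ for $s\in S$. The types with $n$ crossings have total weight $e^{o(n)}$. A set of types is \emph{negligible} if the sum of $W(h,n)e^{\kappa n}$ over it is finite for some $\kappa>0$. Let $\mathcal N$ be the set of types of unmarked segments.

\begin{prop}\label{tails}
If $\beta\in(\beta_-,\beta_+)$, then $\mathcal N$ is negligible.
\end{prop}

Fix such a $\beta$. Since $P(\beta)>M(\beta)$, there is $\rho>0$ such that
\begin{equation}\label{gap}
W(h,n)\le Ce^{-\rho n}\quad\text{for all types }(h,n).
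\end{equation}

\subsection{Regular times}\label{s-reg}
Let $\gamma[0,T]$ be a generic segment with thick ends. A time $t\in[0,T]$ is \emph{$\delta$-regular} if $d(\gamma(t),G0)\le1/\delta$ and $d_v\ge\delta e^{-|\tau_v-t|}$ for all $v\in V$ with $\tau_v\in\Theta_t$.

\begin{lemma}\label{regular}
For small $\delta$, the types of those segments with thick ends for which fewer than half of the crossing times are $\delta$-regular form a negligible set.
\end{lemma}
\begin{proof}
Let such a segment have type $(h,n)$, and let $L$ be large. Put $r_v=\min\{-\log d_v,\tau_v+1,T-\tau_v+1\}$. Consider three families of subintervals of $[0,T]$:
\begin{itemize}
\item[(1)] the excursions into horodiscs of length at least $L$;
\item[(2)] the intervals $[\tau_v-r_v,\tau_v]\cap[0,T]$ with $v\in V$ and $r_v\ge L$;
\item[(3)] the intervals $[\tau_v,\tau_v+r_v]\cap[0,T]$ with $v\in V$ and $r_v\ge L$.
\end{itemize}
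If $\delta$ is small in terms of $L$, they cover all irregular times in $[2L,T-2L]$. At most $C_L$ crossings lie outside that interval. A finite family of intervals has a subfamily with the same union which splits into two disjoint subfamilies. So for large $n$, one of our families has disjoint members containing at least $n/20$ crossings in total. Their number $k$ is at most $Cn/L$, because $T\le Cn$. Dividing the segment at their ends gives $2k+1$ pieces, of types $(h_i,n_i)$.

We claim that for a selected piece from the second family, $n_i$ and the product $h'$ of all later factors leave at most $C(n_i+1)^2$ possibilities for $h_i$. Translate so that $\gamma(\tau_v)\in R$. Then $v$ is one of boundedly many vertices. Let $\gamma'$ be the geodesic through $v$ and $h'0$. It passes within $e^{-r_v}$ of $\gamma(\tau_v)$ and within $C$ of $\gamma(T)$, where $T-\tau_v\ge r_v-1$. So the hyperbolic sine of the signed distance from $\gamma(\tau_v+u)$ to $\gamma'$ is $A_1\cosh u+A_2\sinh u$ with $|A_1|,|A_2|\le Ce^{-r_v}$. Hence the whole piece is within $C$ of $\gamma'$. Its first thick point is within $C(n_i+1)$ of $v$, so it lies in one of $C(n_i+1)$ tiles. Lemma~\ref{types}(a) accounts for the part before that point, and the claim follows.

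The third family is symmetric. For the first, the same bound is immediate from Lemma~\ref{types}(a).

Fix the family and the numbers $n_i$, and sum the weights one factor at a time. We use \eqref{gap} and the claim for the selected pieces, the bound $e^{o(n_i)}$ for the others, and \eqref{add}. For any $\kappa>0$ the total is at most
\[C_\kappa^{2k+1}e^{\kappa n-\rho n/20},\]
with $C_\kappa$ independent of $L$. Take $\kappa=\rho/100$. For large $L$, the factor $C_\kappa^{2k+1}$ and the number of choices of $k$ and $(n_i)$ are both at most $Ce^{\kappa n}$.
\end{proof}

\subsection{Blocks without markers}\label{s-blocks}
\begin{lemma}\label{summable}
Given $\delta$ and $L_2$, let $\mathcal U$ be the set of types of $\delta$-blocks $\gamma[0,T]$ having no $1$-marker $g$ on $[0,T]$ with $L_2\le\tau_g\le T-L_2$. Then $\mathcal U$ has finite total weight.
\end{lemma}
\begin{proof}
We may increase $L_2$ and discard finitely many types. Choose a block of each remaining type, and let $S'\subset S$ be the set of their completions. For a product $s$ of $k$ elements of $S'$, fix $\gamma_s\in\mathscr B\cap s\mathscr B$. Let $F$ be the set of $4$-markers $g$ of $\gamma_s$ on $[\tau_1,\tau_s]$ with $1\prec g\prec s$.

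Consider any factorization $s=s_1\cdots s_k$ with $s_i\in S'$. The junctions $s_1\cdots s_i$, $0<i<k$, belong to $F$. Indeed, $s_i^{\pm1}\Delta^\pm$ meets $U^\pm_{\varepsilon/16}$ and has length at most $\varepsilon/100$, which gives the condition on endpoints. Inequality \eqref{marker} follows from Lemma~\ref{cap}(i) and \eqref{convex}, applied to each factor.

On the other hand, by Lemma~\ref{cap}(iii), the distances $d_v$ for $\gamma_s$ and for the translated blocks agree within a factor $3/2$ along these blocks. So an element of $F$ lying along a block, at distance at least $L_2$ from its ends, would be a $1$-marker of that block. There are none, so all elements of $F$ lie within bounded distance of $1$, $s$ or a junction. Thus $\#F\le Kk$ for a constant $K$, and $s$ has at most $2^{Kk}$ factorizations into $k$ elements of $S'$.

For $0<\kappa<1$, \eqref{monoid} now gives
\[\Big(c\sum_{s\in S'}W(s)e^{-\kappa n(s)}\Big)^k\le2^{Kk}\sum_{s\in S}W(s)e^{-\kappa n(s)}<\infty.\]
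Let $k\to\infty$ and then $\kappa\to0$. This shows that $S'$ has finite weight, and Lemma~\ref{cap} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tails}]
By \eqref{gap} and Lemma~\ref{types}(a), segments in horodiscs have negligible types. By \eqref{add} we may therefore restrict to unmarked segments $\gamma[0,T]$ with thick ends. By Lemma~\ref{regular} we may assume that at least $n/2$ of the $n$ crossing times are $\delta$-regular. A unit interval contains at most $C_\delta$ of these. So for any $L\ge1$ and large $n$, there are regular times $u_0<\cdots<u_k$, at least $L$ apart, with $k=\lfloor cn/L\rfloor$.

Each $\gamma[u_{i-1},u_i]$ is a $\delta$-block. Choose $L_2\ge L_1$ with $\delta e^{L_2}>1$. We claim that the type of this block lies in $\mathcal U$. Otherwise it has a $1$-marker $g$ at distance at least $L_2$ from its ends. If $\tau_v\in\Theta_{\tau_g}$ lies outside the block, let $u$ be the end of the block between $\tau_g$ and $\tau_v$. Then $\tau_v\in\Theta_u$, so
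\[d_v\ge\delta e^{-|\tau_v-u|}>e^{-|\tau_v-\tau_g|}.\]
Hence the whole segment is marked, a contradiction.

Dividing at the $u_i$ costs a factor $C_1^{k+1}$ in weight, with $C_1$ independent of $L$. By Lemma~\ref{summable} we can take $L$ so large that the types in $\mathcal U$ of blocks longer than $L$ have total weight at most $1/(2C_1)$. The first and last pieces contribute $e^{o(n)}$. The total weight is therefore at most $2^{-k}e^{o(n)}$.
\end{proof}

\section{Sharp large deviations}
In Section~\ref{s-op} we prove that the pressure is analytic on $(\beta_-,\beta_+)$. In Section~\ref{s-llt} we prove a local limit theorem on $S$, from which Theorem~B is deduced in Section~\ref{s-B}.

\subsection{Transfer operators}\label{s-op}
Fix $\beta\in(\beta_-,\beta_+)$. By Lemma~\ref{cutlemma}(b), every type $(h,n)$ either lies in $\mathcal N$, or satisfies
\begin{equation}\label{decomp}
h=psq,\qquad n=i+n(s)+j,\qquad(p,i),(q,j)\in\mathcal N,
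\end{equation}
with $p,s,q$ as in \eqref{factor}. By Proposition~\ref{tails} not all types lie in $\mathcal N$, so $\mathcal P$ and $\mathcal Q$ are non-empty. Applying Lemma~\ref{cutlemma}(b) to $paq$ shows that $(a,n(a))\in\mathcal N$ for all $a\in\mathcal A$.

Give $\Sigma=\mathcal A^{\mathbb N}$ the metric $2^{-\min\{k\colon\omega_k\ne\omega'_k\}}$, and define $\pi\colon\Sigma\to\Delta^+$ by $\{\pi\omega\}=\bigcap_k\omega_0\cdots\omega_k\Delta^+$. This map is injective. Indeed, by Lemma~\ref{markov} the point $\pi\omega$ determines the infinite word in the generators of $S_0$, and hence its cuts. On bounded Lipschitz functions on $\Sigma$ put
\[\mathcal L_{b,z}\phi(\omega)=\sum_{a\in\mathcal A}e^{-zn(a)}|a'(\pi\omega)|^b\phi(a\omega).\]
The functions $\log|a'\circ\pi|$ are uniformly Lipschitz, and equal $-\|a\|+O(1)$. By Proposition~\ref{tails}, this family is holomorphic for $\operatorname{Re}b$ near $\beta$ and $\operatorname{Re}z>P(\beta)-\kappa$, with some $\kappa>0$. We use the following standard facts on summable Lipschitz potentials of full shifts \cite[Chapter~2]{MU03}, \cite{AD01,PU21}.
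\begin{itemize}
\item For real $(b,z)$ there is a simple leading eigenvalue $r(b,z)>0$ with a spectral gap. Its eigenfunction is bounded away from zero, and its eigenmeasure has no atoms.
\item The second derivative of $\log r$ along a real line is an asymptotic variance. It vanishes only if the perturbation of the potential has the same average on all periodic orbits.
\item If $r(\operatorname{Re}b,\operatorname{Re}z)=1$, then $\mathcal L_{b,z}$ has spectral radius at most $1$ and essential spectral radius less than $1$. It has eigenvalue $1$ only if the product of the weights along every periodic orbit is positive.
\end{itemize}

\begin{prop}\label{analytic}
On $(\beta_-,\beta_+)$, the function $P$ is analytic and $P''>0$.
\end{prop}
\begin{proof}
The series $\sum_{s\in S}e^{-\beta\|s\|-zn(s)}$ is comparable to $\sum_k\mathcal L_{\beta,z}^k1$. It converges for $z>P(\beta)$. It diverges for $z$ slightly below $P(\beta)$, since otherwise \eqref{decomp} and Proposition~\ref{tails} would give $\sum_nZ_n(\beta)e^{-zn}<\infty$. Hence $r(\beta,P(\beta))=1$. As $\partial_zr<0$, the implicit function theorem gives analyticity. If $P''(\beta)=0$, differentiating twice shows that $\ell(s)=-P'(\beta)n(s)$ on $S\setminus\{1\}$. This contradicts Lemma~\ref{aper}.
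\end{proof}

Define $\alpha_*<\alpha^*$ by $-P'((\beta_-,\beta_+))=(\alpha_*,\alpha^*)$. For $\alpha=-P'(\beta)$ in this interval,
\begin{equation}\label{legendre}
I(\alpha)=(1-\beta)\alpha-P(\beta),\qquad I'(\alpha)=1-\beta,\qquad I''(\alpha)=1/P''(\beta).
\end{equation}

\subsection{A local limit theorem}\label{s-llt}
Put $\alpha=-P'(\beta)$, and consider the measures on $\overline{\mathbb D}\times\overline{\mathbb D}\times\mathbb R$ given by
\[\mu_n=\sqrt{n+1}\sum_{s\in S,\ n(s)=n}W(s)\,\delta_{(s0,\ s^{-1}0,\ \|s\|-\alpha n)}.\]

\begin{prop}\label{llt}
We have $\sup_{n,y}\mu_n(\overline{\mathbb D}\times\overline{\mathbb D}\times[y,y+1])<\infty$. Moreover, $\mu_n$ converges vaguely to $\nu\otimes dy$, where $\nu$ is a finite non-zero measure on $K^+\times K^-$ whose marginals have no atoms.
\end{prop}
\begin{proof}
Let $T_n(b)\phi(\omega)=\sum_{n(s)=n}|s'(\pi\omega)|^b\phi(s\omega)$. Since $S$ is free,
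\[\sum_ne^{-zn}T_n(b)=(1-\mathcal L_{b,z})^{-1}.\]
By Lemma~\ref{aper}, $1-\mathcal L_{\beta-it,z}$ is invertible for $\operatorname{Re}z\ge P(\beta)$, unless $t=0$ and $z\in P(\beta)+2\pi i\mathbb Z$. For small $t$, its inverse has a simple pole at $z=P(\beta-it)$. Shifting the contour in Cauchy's formula gives
\[T_n(\beta-it)=e^{nP(\beta-it)}\Pi_t+O(e^{n(P(\beta)-\kappa')})\]
for small $t$, with $\kappa'>0$. On compact sets of non-zero $t$ only the error term remains. Here $\Pi_t$ is continuous in $t$, and $\Pi_0$ is a positive multiple of the leading eigenprojection.

Now $P(\beta-it)=P(\beta)+i\alpha t-P''(\beta)t^2/2+O(t^3)$. For integrable $\psi$ with compactly supported Fourier transform, Fourier inversion yields
\begin{multline}\label{onesided}
\sqrt n\,e^{-nP(\beta)}\sum_{n(s)=n}|s'(\pi\omega)|^\beta\phi(s\omega)\,\psi\big(-\log|s'(\pi\omega)|-\alpha n\big)\\
\longrightarrow\frac{\Pi_0\phi(\omega)}{\sqrt{2\pi P''(\beta)}}\int\psi\,dy.
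\end{multline}
It also yields a bound which is uniform over all translates of $\psi$. Taking $\psi\ge\mathbf 1_{[-C,C]}$ gives the first assertion. By positivity and the usual approximation \cite[Section~10.2]{Bre68}, \eqref{onesided} extends to continuous $\psi$ with compact support.

Fix $\omega\in\Sigma$ and $k\ge1$, and write $s=s_1s_2$ with $s_2\in\mathcal A^k$. Elements with fewer than $k$ factors contribute an exponentially small amount. Up to errors $O(2^{-k})$, \eqref{deriv} and Lemma~\ref{markov} give
\[s0\approx\pi(s_1s_2\omega),\qquad s^{-1}0\approx s_2^{-1}0,\qquad\|s\|\approx-\log|s_1'(\pi(s_2\omega))|+\|s_2\|.\]
Test $\mu_n$ against a product of three Lipschitz functions with compact support, and make these replacements. For each $s_2$ the sum over $s_1$ converges, by \eqref{onesided} at the point $s_2\omega$. It is bounded by $CW(s_2)\sqrt{n(s_2)+1}$, which is summable over $\mathcal A^k$. Letting $k\to\infty$, we conclude that $\mu_n$ converges to a measure of the form $\nu\otimes dy$.

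The total weight of $\mathcal A^k$ is comparable to $1$. So the first marginal of $\nu$ is comparable to the $\pi$-image of the eigenmeasure, and is non-zero and non-atomic. For the second marginal, apply the same argument to $S^{-1}$ acting on $\Delta^-$.
\end{proof}

\subsection{Proof of Theorem~B}\label{s-B}
Let $\alpha=-P'(\beta)$. Let $m_n(\xi)$ be the number of $h$ with $\xi\in\mathscr O_n(h)$ and $\|h\|-\alpha n\in J$. Then
\begin{equation}\label{sum}
|\mathscr H_n(\alpha+n^{-1}J)|=\sum_{h\in\Gamma_n,\ \|h\|-\alpha n\in J}\ \int_{\mathscr O_n(h)}\frac{d\xi}{m_n(\xi)}.
\end{equation}
By \eqref{legendre},
\begin{equation}\label{tilt}
e^{I(\alpha)n}e^{-\|h\|}=W(h,n)e^{-I'(\alpha)(\|h\|-\alpha n)}.
\end{equation}
So by Proposition~\ref{tails}, the elements without a cut contribute $o(n^{-1/2}e^{-I(\alpha)n})$ to \eqref{sum}.

Let $X_n(p,q,k)$ be the contribution of the elements $h=psq$ with $n(s)=n-k$. It vanishes unless $k=i+j$ as in \eqref{decomp}. In that case at most $k$ crossings lie outside the core, and $\|h\|=\|p\|+\|s\|+\|q\|+O(1)$. Lemma~\ref{types}(c), Proposition~\ref{llt} and the assumption on $J$ give
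\[\sqrt n\,e^{I(\alpha)n}X_n(p,q,k)\le C(k+2)^CW(p,i)W(q,j).\]
By Proposition~\ref{tails} the right-hand side is summable. It thus suffices to show that the left-hand side converges for fixed $p,q,k$, and that some limit is positive.

Every $\xi\in\mathscr O_n(psq)$ has the form $ps\eta$ with $\eta\in\Delta^+$. Since $R\subset pH^-$, \emph{every} $\gamma\in\mathscr R$ ending at such a point lies in $p\mathscr B\cap ps\mathscr B$. If generic, it crosses exactly $n(s)$ sides between $pR$ and $psR$.

For $\xi\in p\Delta^+$, let $\mathcal I(\xi)$ be the set of crossing numbers from $R$ to $pR$ of the generic $\gamma\in\mathscr R$ ending at $\xi$. Only finitely many tiles are involved. The set $\mathcal I(\xi)$ depends only on the order in which their finite and ideal vertices are seen from $\xi$. Hence it is locally constant outside a countable set.

Now let $(s0,s^{-1}0,\|s\|-\alpha n(s))$ tend to $(x,x',y)\in K^+\times K^-\times\mathbb R$. Then $ps\eta\to px$, and by \eqref{deriv},
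\[e^{\|s\|}|(ps)'(\eta)|\to4|p'(x)|\,|\eta-x'|^{-2}.\]
For each $q'\in G$, the difference $\|psq'\|-\|s\|$ tends to a continuous function $B_{q'}(x,x')$, a sum of two Busemann functions.

Assume that $\mathcal I$ is constant near $px$, and that the geodesic from $x'$ to $\eta$ is generic with conical endpoints. Let $q_jR$, $j\in\mathbb Z$, be its successive tiles, with $q_0=1$. The geodesics $(ps)^{-1}\gamma$ converge to it, uniformly over $\gamma\in\mathscr R$ ending at $ps\eta$. So eventually
\[\{h\colon ps\eta\in\mathscr O_n(h)\}=\{psq_{k-i}\colon i\in\mathcal I(px)\}.\]
If moreover no number $y-\alpha k+B_{q'}(x,x')$ lies in $\partial J$, then the indicator of $\mathscr O_n(psq)$, the condition $\|psq\|-\alpha n\in J$ and the multiplicity $m_n(ps\eta)$ all stabilize. The marginals of $\nu$ have no atoms, so these assumptions hold for $\nu\otimes dy\otimes d\eta$-almost every $(x,x',y,\eta)$.

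After the substitution $\xi=ps\eta$ and \eqref{tilt}, the quantity $\sqrt n\,e^{I(\alpha)n}X_n(p,q,k)$ is, up to a factor tending to $1$, an integral against $\mu_{n-k}\otimes d\eta$. We have shown that the integrand converges continuously at almost every point. It is bounded by $Ce^{-I'(\alpha)y}$ and vanishes outside a bounded neighbourhood of $J$. By Proposition~\ref{llt} the integral converges.

Finally, fix any $p\in\mathcal P$ and $q\in\mathcal Q$. Since $qR\subset H^+$, for each $x'$ there is an arc of points $\eta\in\Delta^+$ for which $q=q_j$ with some $j$. Take $i\in\mathcal I(px)$ and $k=i+j$. The limiting integrand for $(p,q,k)$ is then positive whenever $y-\alpha k+B_q(x,x')$ is interior to $J$. So the sum of the limits over $k$ is positive. \qed

\section{The whole range of growth rates}
In Section~\ref{s-ext} we study segments of nearly extremal growth rate. We then prove Theorem~A, Theorem~C and Corollary~\ref{ER} in turn.

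\subsection{Extremal segments}\label{s-ext}
Fix a sign $\pm$, which must be $+$ if $G$ has a parabolic element, and put $f(h,n)=\pm(\|h\|-\alpha_\pm n)$. Note that $\alpha_\pm>0$. Uniformly over types, $f(h,n)\le o(n)$. Under concatenation, $f$ is subadditive up to a constant. This is the triangle inequality for the sign $+$, and follows from compactness of $R$ for the sign $-$. Consequently $\max_{h\in\Gamma_n}f(h,n)\ge-C$ for all $n$.

\begin{lemma}\label{pliss}
For each small $\theta>0$ there are a constant $C$ and generic segments with thick ends, of types $(h,n)$ with $n\to\infty$, such that $f(h,n)\ge-C$, and $f(h',n')\ge-\theta n'-C$ for the type $(h',n')$ of every initial or terminal subsegment.
\end{lemma}
\begin{proof}
Take a segment with $n_0$ crossings and $f\ge-C$. Choose a subsegment whose type $(h,n)$ maximizes $f(h,n)+\theta n$. The maximum is at least $\theta n_0-C$. So $f(h,n)\ge-C$, and $n\to\infty$ as $n_0\to\infty$. Maximality and subadditivity give the bound for initial and terminal subsegments. By that bound and Lemma~\ref{types}(a), boundedly many crossings lie outside the core, so we may pass to the core.
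\end{proof}

\begin{lemma}\label{extreme}
There are $a_k\in S$ with $n(a_k)\to\infty$ and $\|a_k\|/n(a_k)\to\alpha_\pm$.
\end{lemma}
\begin{proof}
Consider the axis of a hyperbolic element and one of its two sides. Generic segments which stay on that side, and close enough to the axis, cross the same sides of tiles as a nearby equidistant curve, up to a bounded error. So their types satisfy $\|h\|=\alpha n+O(1)$ for some $\alpha\in[\alpha_-,\alpha_+]$, which we call a \emph{periodic rate}. Those whose ends are at a fixed small distance from the axis are $\delta$-blocks for a fixed $\delta$. By Lemma~\ref{cap}, it suffices to show that periodic rates come arbitrarily close to $\alpha_\pm$.

Suppose that all of them differ from $\alpha_\pm$ by at least $2\theta$. Let $\gamma[0,T]$ be a segment from Lemma~\ref{pliss}, starting in $R$, with $n$ large. There is $g$ in a fixed finite set such that $hg0$ and $(hg)^{-1}0$ are a definite Euclidean distance apart. Then $hg$ is hyperbolic and its axis passes within $C$ of $0$. One period of this axis, pushed slightly to one side, has its ends within $C$ of those of $\gamma[0,T]$. By our assumption its crossing number differs from $n$ by at least $cn$. By Lemma~\ref{cross} and \eqref{convex}, at least $cn$ vertices $v\in V$ with $\tau_v\in[0,T]$ satisfy
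\[d_v\le Ce^{-\min\{\tau_v,T-\tau_v\}}.\]
We may also require $\min\{\tau_v,T-\tau_v\}\ge c'n$.

Order these vertices by $\tau_v$. Since $T\le Cn$, a positive proportion of consecutive pairs have bounded diameter, and such pairs fall into finitely many $G$-orbits. So two of them, $(v,v')$ and $(g'v,g'v')$ with $g'\ne1$, lie within bounded distance of each other. After translating and passing to a subsequence, $v,v',g'$ do not depend on $n$. Then $\gamma$ converges to the oriented geodesic $\gamma_0$ through $v,v'$, and also to $g'\gamma_0$. So $\gamma_0$ is the axis of $g'$.

Suppose $\tau_v\le T/2$, the other case being symmetric. The geodesic $\gamma$ is within $Ce^{-\tau_v}$ of $\gamma_0$ near both $v$ and $v'$. As in the proof of Lemma~\ref{regular}, it follows that $d(\gamma(t),\gamma_0)\le Ce^{-t}$ on $[0,\tau_v]$. Also $\gamma$ crosses $\gamma_0$ at most once. Thus, apart from a bounded part, $\gamma[0,\tau_v]$ consists of at most two segments of the kind considered at the start. Its type satisfies $f(h',n')\le-2\theta n'+O(1)$ with $n'\to\infty$, contradicting Lemma~\ref{pliss}.
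\end{proof}

\subsection{Proof of Theorem~A}
Since $M\le P\le M+C$, the function $I$ is finite exactly on $[\alpha_-,\alpha_+]$. It is convex and lower semicontinuous, hence continuous there. If $\beta_->-\infty$, then $P=M$ on $(-\infty,\beta_-]$. So on $[\alpha^*,\alpha_+]$ we have
\[I(\alpha)=(1-\beta_-)\alpha+\beta_-\alpha_+,\]
and in particular $I(\alpha_+)=\alpha_+$. If $\beta_-=-\infty$, then $\alpha^*=\alpha_+$. The other end is analogous. The rest of (b) follows from $P(1)=0$, Lemma~\ref{pressure} and \eqref{legendre}.

The upper bound in (a) follows from $|\mathscr O_n(h)|\le C(n+2)^Ce^{-\|h\|}$ and the exponential Chebyshev inequality.

For the lower bound, note that the arcs $s\Delta^+$ with $s\in S$ and $n(s)=n$ are disjoint. Indeed, $sR$ is the $n$th tile of every generic geodesic in $\mathscr B\cap s\mathscr B$. Up to a countable set $s\Delta^+\subset\mathscr O_n(s)$, and $|s\Delta^+|\asymp e^{-\|s\|}$. So it suffices to find, for all $\alpha\in(\alpha_-,\alpha_+)$, $\theta>0$ and large $n$, a set $S_n\subset S$ with
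\begin{equation}\label{lower}
n(s)=n\text{ and }\big|\|s\|-\alpha n\big|\le\theta n\text{ on }S_n,\qquad\sum_{s\in S_n}e^{-\|s\|}\ge e^{-(I(\alpha)+\theta)n}.
\end{equation}

For $\alpha\in(\alpha_*,\alpha^*)$ this follows from Proposition~\ref{llt} and \eqref{tilt}. Let $\alpha\in[\alpha^*,\alpha_+)$. Take $\alpha_1<\alpha^*$ close to $\alpha^*$. By Lemma~\ref{extreme}, take $a\in S$ with $n(a)$ large and $\alpha_2=\|a\|/n(a)$ close to $\alpha_+$. Write $\alpha=(1-u)\alpha_1+u\alpha_2$, and put $j=\lfloor un/n(a)\rfloor$ and $m=n-jn(a)$. Let $S_n$ consist of the elements $sa^j$ with $n(s)=m$ and $|\|s\|-\alpha_1m|\le1$. By \eqref{monoid}, $\|sa^j\|=\alpha n+O(j+1)$, and
\[\sum_{s\in S_n}e^{-\|s\|}\ge\exp\big(-((1-u)I(\alpha_1)+u\alpha_2)n-o(n)\big).\]
Since $I$ is affine on $[\alpha^*,\alpha_+]$ and $I(\alpha_+)=\alpha_+$, this gives \eqref{lower}. The case $\alpha\in(\alpha_-,\alpha_*]$ occurs only for cocompact groups, and is treated in the same way. \qed

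\subsection{Proof of Theorem~C}
We first show that elements of $S$ of large weight are rare.

\begin{lemma}\label{finite}
For any $\beta\in\mathbb R$ and $c>0$, only finitely many $s\in S$ have $W(s)\ge c$.
\end{lemma}
\begin{proof}
For $\kappa>0$ let $x_k$ be the sum of $W(s)e^{-\kappa n(s)}$ over $\mathcal A^k$. Then $\sum_kx_k<\infty$, and $x_{k+l}\ge x_kx_l/C$ by \eqref{monoid}. So $x_k\le C$. Letting $\kappa\to0$, we see that $\mathcal A^k$ has total weight at most $C$.

Fix two elements of $\mathcal A$, and let $s\in\mathcal A^k$. In front of any factor of $s$, insert one of the two which differs from that factor. This produces $k$ distinct elements of $\mathcal A^{k+1}$, each of weight at least $W(s)/C$. So $W(s)\le C/k$, and the lemma follows.
\end{proof}

For a finite set $F\subset G$ and $b\in\mathbb Z$, let $m_{F,b}$ be the probability on $F$ proportional to $e^{-b\|h\|}$. Fix a probability $m$ on $G$ which dominates a positive multiple of each of the countably many measures
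\[\sum_{k\ge1}k^{-2}m_{F,b}^{*k}*\delta_g\qquad(g\in G).\]
For $\theta>0$ and $t\in\mathbb N$, let $E_{\theta,t}$ be the union of the $e^{-t/4}$-neighbourhoods of the geodesics through distinct points $g^{-1}0$, $g'0$ with $m(g),m(g')\ge e^{-\theta t}$. There are at most $e^{2\theta t}$ such geodesics. So $E_\theta=\limsup_tE_{\theta,t}$ has Hausdorff dimension at most $1+8\theta$. Put
\[E=G\cdot\bigcap_{\theta>0}E_\theta.\]
This set has dimension at most one. A change of base point alters all distances below by bounded amounts, so the same $E$ serves for every base point.

Assume $V\cap E=\emptyset$. By \eqref{legendre} it suffices to show that $\beta_-=-\infty$, and that $\beta_+=+\infty$ in the cocompact case. Otherwise $P(\beta)=M(\beta)$ for some integer $\beta\ne0$, and $W=e^{|\beta|f}$ for the corresponding sign in Section~\ref{s-ext}. Choose $\theta$ so that the finitely many points of $V$ within distance $1$ of $R$ avoid $E_{\theta,t}$ for all large $t$.

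Let $\theta'>0$ be much smaller than $\theta$. Take $l$ so large that $Z_l(\beta)\le e^{(P(\beta)+\theta')l}$ and that the error in \eqref{add} for a piece with $l$ crossings is at most $\theta'l/|\beta|$. Dividing a segment into such pieces and a remainder, and using $F=\Gamma_l$, we get
\begin{equation}\label{code}
m(g)\ge c\,W(g,j)e^{-3\theta'j}\quad\text{for all types }(g,j).
\end{equation}

Take a segment $\gamma[0,T]$ from Lemma~\ref{pliss}, applied with $\theta'$. Let $v\in V$ satisfy $\tau_v\in[0,T]$ and $d_v\le1$. Suppose that $j\le n/2$ crossings precede $\tau_v$; the case where at most $n/2$ follow it is symmetric. Let $(g,j)$ be the type of $\gamma[0,\tau_v]$, and let $(g',j)$ be the type of the piece formed by the next $j$ crossings. Lemma~\ref{pliss} applies to $(g,j)$ and to $(gg',2j)$. With subadditivity and $f\le o(j)$, it gives for large $j$
\[f(g,j)\ge-4\theta'j,\qquad f(g',j)\ge-4\theta'j.\]
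Put $t=\lfloor\alpha_\pm j\rfloor$. If $\theta'$ is small and $j\ge j_0$, then $\|g\|,\|g'\|\ge0.9t$, and $m(g),m(g')\ge e^{-\theta t}$ by \eqref{code}.

Translate so that $\gamma(\tau_v)\in R$. By Lemma~\ref{types}, the segment passes within $C\log(j+2)$ of $g^{-1}0$ and of $g'0$, at times at least $0.8t$ before and after $\tau_v$. By \eqref{convex}, $\gamma(\tau_v)$ is within $e^{-t/2}$ of the geodesic through these two points. Since $v\notin E_{\theta,t}$, we obtain
\[d_v\ge e^{-t/4}-e^{-t/2}\ge\tfrac12e^{-\min\{\tau_v,T-\tau_v\}}.\]

Now shorten the segment at each end, to the first thick point beyond $j_0$ crossings. By Lemmas~\ref{pliss} and \ref{types}(a), this removes boundedly many crossings and a bounded length. We are left with arbitrarily long $\delta$-blocks, for a fixed $\delta$, whose weights are bounded below. Their completions contradict Lemma~\ref{finite}.

Finally, let $G$ be torsion-free, and let $v$ be a vertex of the Dirichlet domain centred at $x$. Then $v$ is equidistant from three distinct points $g_ix$. So $x$ is the circumcentre of the three distinct points $g_i^{-1}v$, which is a smooth function of $v$ on an open set. The centres whose domain has a vertex in $E$ therefore lie in countably many smooth images of subsets of $E$. \qed

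\subsection{Proof of Corollary~\ref{ER}}
By the Borel--Cantelli lemma, almost every geodesic satisfies $d_v\ge e^{-\tau_v/2}$ for all vertices with $\tau_v$ large. Any geodesic with the same forward endpoint then eventually runs through the same tiles. The two estimates below are not affected by a change of finitely many initial tiles. So it suffices to treat Liouville almost every $\gamma\in\mathscr R$. Note that $I$ is strictly increasing on $[\alpha_G,\alpha_+]$.

The shift $\gamma\mapsto g_0^{-1}\gamma$ preserves the Liouville measure on $\mathscr R$, and $t_{m+k}-t_m$ is at most the value of $t_k$ after $m$ shifts. Let $\alpha'\in(\alpha,\alpha_+)$. By Lemma~\ref{types}(c), the set $\{t_k\ge\alpha'k\}$ has Liouville measure at most $e^{-I(\alpha')k+o(k)}$. Sum this over $m\le2e^{I(\alpha)(k+1)}$ and over $k$. The Borel--Cantelli lemma gives the upper bound.

Let $\alpha'\in(\alpha_G,\alpha)$, choose $\theta>0$ with $I(\alpha')+3\theta<I(\alpha)$, and take the sets $S_k$ from \eqref{lower} for $\alpha'$. On the unit tangent bundle of the quotient, choose smooth functions $0\le\varphi_k\le1$ supported on vectors based near $0$ whose geodesics lie in $\Delta^-\times\bigcup_{s\in S_k}s\Delta^+$. We can arrange that $\int\varphi_k\ge ce^{-(I(\alpha')+\theta)k}$, and that any fixed Sobolev norm of $\varphi_k$ is at most $e^{Ck}$.

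The geodesic flow is exponentially mixing for such norms \cite{Rat87}. So the correlation of $\varphi_k$ with itself at time $t$ is at most $\min\{\int\varphi_k,e^{Ck-c|t|}\}$ in modulus. The integral of $\varphi_k$ over a time interval of length $T_k=e^{(I(\alpha)-\theta)k}$ therefore has variance at most $CkT_k\int\varphi_k$. By Chebyshev's inequality, an orbit misses the support of $\varphi_k$ during $[T_k,2T_k]$ with probability at most $Cke^{-\theta k}$, which is summable.

Thus for almost every $\gamma$ and all large $k$, we have $\gamma\in g\mathscr B\cap gs\mathscr B$ for some $s\in S_k$ and some $g$ with $T_k-1\le\tau_g\le2T_k+1$. If $gR$ is the $m$th tile of $\gamma$, then
\[t_{m+k}(\gamma)-t_m(\gamma)\ge\|s\|-O(1)\ge(\alpha'-\theta)k-O(1).\]
The number of crossings during $[t,t+1]$ is at most $Ce^{d(\gamma(t),G0)}$, and its $u$th power is integrable for each $u<1$. By the ergodic theorem, $m\le T_k^{1+o(1)}$. Hence $m\le n-k$ whenever $k_n=k$ and $n$ is large. Letting $\theta\to0$ and $\alpha'\to\alpha$ gives the lower bound. \qed

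\begin{thebibliography}{99}

\bibitem{AD01} Aaronson, J., Denker, M.: Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps. Stoch. Dyn. {\bf 1}, 193--237 (2001)

\bibitem{BR60} Bahadur, R. R., Ranga Rao, R.: On deviations of the sample mean. Ann. Math. Stat. {\bf 31}, 1015--1027 (1960)

\bibitem{Bea83} Beardon, A. F.: {\it The geometry of discrete groups.} Springer (1983)

\bibitem{BS79} Bowen, R., Series, C.: Markov maps associated with Fuchsian groups. Inst. Hautes \'Etudes Sci. Publ. Math. {\bf 50}, 153--170 (1979)

\bibitem{Bre68} Breiman, L.: {\it Probability.} Addison-Wesley (1968)

\bibitem{CIV03} Campanino, M., Ioffe, D., Velenik, Y.: Ornstein--Zernike theory for finite range Ising models above $T_c$. Probab. Theory Related Fields {\bf 125}, 305--349 (2003)

\bibitem{Can21} Cantrell, S.: Statistical limit laws for hyperbolic groups. arXiv:1905.08147

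\bibitem{CP22} Cantrell, S., Pollicott, M.: Comparison theorems for closed geodesics on negatively curved surfaces. Groups Geom. Dyn. {\bf 16}, 461--491 (2022)

\bibitem{Car22} Carrand, J.: A family of natural equilibrium measures for Sinai billiard flows. arXiv:2208.14444

\bibitem{CC05} Chazottes, J.-R., Collet, P.: Almost-sure central limit theorems and the Erd\H{o}s--R\'enyi law for expanding maps of the interval. Ergod. Th. \& Dynam. Sys. {\bf 25}, 419--441 (2005)

\bibitem{DKU90} Denker, M., Keller, G., Urba\'nski, M.: On the uniqueness of equilibrium states for piecewise monotone mappings. Studia Math. {\bf 97}, 27--36 (1990)

\bibitem{DN13} Denker, M., Nicol, M.: Erd\H{o}s--R\'enyi laws for dynamical systems. J. London Math. Soc. {\bf 87}, 497--508 (2013)

\bibitem{Dob11} Dobbs, N.: Nice sets and invariant densities in complex dynamics. Math. Proc. Cambridge Philos. Soc. {\bf 150}, 157--165 (2011)

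\bibitem{JT22} Jaerisch, J., Takahasi, H.: Multifractal analysis of homological growth rates for hyperbolic surfaces. arXiv:2204.08907

\bibitem{JT23} Jaerisch, J., Takahasi, H.: Large deviations of homological growth rates for hyperbolic surfaces. arXiv:2306.10665

\bibitem{KU07} Katok, S., Ugarcovici, I.: Symbolic dynamics for the modular surface and beyond. Bull. Amer. Math. Soc. {\bf 44}, 87--132 (2007)

\bibitem{Kes99} Kesseb\"ohmer, M.: Multifraktale und Asymptotiken grosser Deviationen. Dissertation, G\"ottingen (1999)

\bibitem{Kes63} Kesten, H.: On the number of self-avoiding walks. J. Math. Phys. {\bf 4}, 960--969 (1963)

\bibitem{MU03} Mauldin, R. D., Urba\'nski, M.: {\it Graph directed Markov systems.} Cambridge University Press (2003)

\bibitem{PU21} Pollicott, M., Urba\'nski, M.: Asymptotic counting in conformal dynamical systems. Mem. Amer. Math. Soc. {\bf 271} (2021)

\bibitem{Rat87} Ratner, M.: The rate of mixing for geodesic and horocycle flows. Ergod. Th. \& Dynam. Sys. {\bf 7}, 267--288 (1987)

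\bibitem{Ser86} Series, C.: Geometrical Markov coding of geodesics on surfaces of constant negative curvature. Ergod. Th. \& Dynam. Sys. {\bf 6}, 601--625 (1986)

\bibitem{Wad96} Waddington, S.: Large deviation asymptotics for Anosov flows. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 13}, 445--484 (1996)

\end{thebibliography}
\end{document}
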